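\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ma}{\mathbf{a}}
\newcommand{\mb}{\mathbf{b}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tE}{\widetilde{E}_\e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Periodic Vortex Solutions of Gross--Pitaevskii in the Disc:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

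\begin{abstract}
We give a short proof of Venkatraman's theorem that the Gross--Pitaevskii equation in the disc has time periodic solutions whose vortices follow a given relative equilibrium of the point vortex flow for all time. As in the original proof, the equilibrium is assumed to be nondegenerate modulo rotations. This includes all vortex polygons, and we also treat limits of nondegenerate equilibria. The solutions are found by adding a small bump to the energy and showing that some critical point lies where the bump is flat.
\end{abstract}

\section{Introduction}
This paper concerns time periodic solutions of the Gross--Pitaevskii (GP) equation
\begin{align}\label{eq:GP}
iu_t=\Delta u+\frac{u(1-|u|^2)}{\e^2}\qquad\text{in }\bD\times\bR,
\end{align}
with the boundary condition
\begin{align}\label{eq:bc}
u(e^{i\theta},t)=g_n(\theta):=e^{in\theta}.
\end{align}
Here $\bD$ is the unit disc, $n$ is an integer and $\e>0$ is small. The equation is a model for superfluids, and is the Hamiltonian flow of the Ginzburg--Landau energy
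\[
E_\e(u):=\int_\bD e_\e(u),\qquad e_\e(u):=\frac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\e^2}.
\]

As $\e\to0$, the Jacobians $Ju=\det\nabla u$ of well-prepared solutions concentrate at finitely many vortices. These move by the point vortex flow, whose Hamiltonian is the renormalized energy $W$ of \cite{BBH}; see \cite{CJ,LX,JSp2}. These results hold on time intervals that are finite for each $\e$. Periodic solutions that follow point vortices for all time were constructed on the sphere in \cite{GS}, and in the disc by Venkatraman \cite{V}.

The work \cite{V} treats vortex polygons by constrained minimization, and other configurations by adapting the min-max method of Lin and Lin \cite{LL}. The second construction follows the zeros of solutions of a heat flow for all time, with separate arguments for minima, saddles and maxima. It then uses Simon's convergence theorem, a Pohozaev identity and the elliptic compactness theory of \cite{BBH}. For the stationary equation, saddle points of $W$ can also be reached through a linear theory around the standard vortex \cite{PR,dPKM}. Our purpose is to prove the result of \cite{V} by one short argument that needs none of these tools.

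A \emph{relative equilibrium} is a solution of the point vortex flow of the form $a_j(t)=e^{-i\omega t}a_j$, $j=1,\dots,N$. Equivalently, $\ma=(a_1,\dots,a_N)$ is a critical point of
\begin{align}\label{eq:H}
H_\omega(\mb):=W(\mb)+\frac{\pi\omega}{2}\sum_{j=1}^N d_j|b_j|^2,
\end{align}
where the $d_j$ are the degrees. Let $k\ge1$ be a divisor of $n$ such that the configuration, with its degrees, is invariant under rotation by $2\pi/k$; the choice $k=1$ is always possible. We call the equilibrium \emph{nondegenerate} if $\ma\ne0$ and, within the configurations having this symmetry, the kernel of $D^2H_\omega(\ma)$ is spanned by the infinitesimal rotation $i\ma$.

\begin{theorem}\label{thm:main}
Let $(a_j(t),d_j)_{j=1}^N$ be a relative equilibrium with $d_j=\pm1$ and $\sum_jd_j=n$. Assume that it is nondegenerate, or that $(\ma,\omega)$ is a limit of nondegenerate relative equilibria. Then for all sufficiently small $\e>0$ there is a smooth, non-constant, time periodic solution $u_\e$ of \eqref{eq:GP}--\eqref{eq:bc} such that, for every $t\in\bR$,
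\begin{align}\label{eq:main}
Ju_\e(\cdot,t)\to\pi\sum_{j=1}^Nd_j\delta_{a_j(t)}\qquad\text{in }W^{-1,1}(\bD)\text{ as }\e\to0.
\end{align}
If the equilibrium is nondegenerate and $\omega\neq0$, then $u_\e$ can be taken $k$-fold symmetric and of period $2\pi/|\omega|$, with \eqref{eq:main} uniform in $t$.
\end{theorem}

The hypothesis calls for a comment. Theorem 1.1 of \cite{V} is worded for an arbitrary relative equilibrium, but is presented there as a summary of Theorem 3.4, on polygons, and of Theorems 4.4 and 4.9, which are proved under ``Assumption A''. That assumption is nondegeneracy as defined above, and we check in Section~\ref{sec:PVF} that every polygon satisfies it. Thus Theorem~\ref{thm:main} covers every equilibrium treated in those theorems. Remark 4.11 of \cite{V} outlines an extension in which the critical set is a compact manifold whose dimension is the nullity of the Hessian. (This structure is a hypothesis: as $x^2+y^3$ shows, it does not follow from the Hessian being nonzero.) Theorem~\ref{thm:exist} below proves that extension, in which the vortices approach the manifold. We do not prove \eqref{eq:main} for an equilibrium that is neither nondegenerate nor a limit of nondegenerate ones. The arguments of \cite{V} do not give it either, and we do not know whether such equilibria exist.

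We use the rotational ansatz of \cite{V}. The function
\begin{align}\label{eq:ansatz}
u(x,t)=e^{-in\omega t}\,v(e^{i\omega t}x)
\end{align}
solves \eqref{eq:GP}--\eqref{eq:bc} when
\begin{align}\label{eq:pde}
\Delta v+\frac{v(1-|v|^2)}{\e^2}=n\omega v+i\,\nabla^\perp h\cdot\nabla v\quad\text{in }\bD,\qquad v=g_n\quad\text{on }\partial\bD,
\end{align}
with $h=\frac\omega2|x|^2$. This problem is variational, and its energy, after a constant is subtracted, tends to $H_\omega$. In general $\ma$ is a saddle point, and the difficulty is that a min-max argument determines the energy of a critical point but not the position of its vortices; see \cite{JSt,DP}. We fix the position by perturbing the energy with a small bump function of finitely many moments of $Jv$.

The principle that a critical point must meet the support of a perturbation that changes a min-max value is borrowed from \cite{Irie,IMN}; a related perturbation appears in \cite{GP}. The passage from a finite dimensional linking to one in $H^1$ follows \cite{LL,JSt,V}. The control of the stress tensor by the excess energy comes from the study of vortex dynamics \cite{CJ,LX,JSp2}. From Ginzburg--Landau theory we quote only the compactness of Jacobians and the sharp energy of a single vortex.

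Section~\ref{sec:PVF} describes the finite dimensional problem. Section~\ref{sec:force} proves a force balance inequality for solutions of \eqref{eq:pde}, and Section~\ref{sec:exist} proves Theorem~\ref{thm:main}. Two routine lemmas are proved in Appendix~\ref{app}.

\medskip
\noindent\underline{\textbf{Notation:}} We identify $\bC$ with $\bR^2$, and write $(z,w)=\operatorname{Re}z\overline w$, $x^\perp=ix$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $j(v)=(iv,\nabla v)$. Thus $Jv=(i\partial_1v,\partial_2v)=\frac12\operatorname{curl}j(v)$. The space $H^1_{g_n}$ consists of the maps in $H^1(\bD,\bC)$ with trace $g_n$, and $\cX$ is the set of those satisfying $v(e^{2\pi i/k}x)=v(x)$. It is an affine Hilbert space with the Dirichlet inner product. By $Jv_\e\to\mu$ we mean norm convergence in the dual of $C^{0,\alpha}(\overline\bD)$ for every $\alpha\in(0,1]$, which implies convergence in $W^{-1,1}(\bD)$. Constants $C$ do not depend on $\e$.

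\section{Renormalized Energy and Relative Equilibria}\label{sec:PVF}
A \emph{configuration} $\mb$ consists of $N$ distinct points $b_j\in\bD$ with degrees $d_j=\pm1$ of sum $n$. We identify it with the measure $\mu_\mb:=\pi\sum_jd_j\delta_{b_j}$. Its renormalized energy is
\begin{align}\label{eq:W}
W(\mb):=-\pi\sum_{j\ne l}d_jd_l\log|b_j-b_l|-\pi\sum_{j,l}d_jd_l\log|1-\overline b_jb_l|,
\end{align}
and the point vortex flow is $\pi d_j\,i\dot b_j=-\nabla_{b_j}W$. Put
\[
P(x):=\prod_j\big((x-b_j)(1-\overline b_jx)\big)^{d_j},\qquad u_\mb:=\frac{P}{|P|},\qquad\Phi:=\log|P|,
\]
and $A:=j(u_\mb)=\nabla^\perp\Phi$. On $\partial\bD$ we have $u_\mb=g_n$ and $\partial_\nu\Phi=n$, and $\Phi$ has mean zero there. In $\bD$ we have $\Delta\Phi=2\mu_\mb$. The function $R_j:=\Phi-d_j\log|x-b_j|$ is harmonic near $b_j$, and \eqref{eq:W} gives
\begin{align}\label{eq:WR}
W(\mb)=-\pi\sum_jd_jR_j(b_j),\qquad\nabla_{b_j}W(\mb)=-2\pi d_j\nabla R_j(b_j).
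\end{align}
For Lipschitz $f$ and $v\in H^1_{g_n}$, integration by parts yields
\begin{align}\label{eq:parts}
2\int_\bD fJv+\int_\bD\nabla^\perp f\cdot j(v)=n\int_{\partial\bD}f=2\int_\bD f\,d\mu_\mb+\int_\bD\nabla^\perp f\cdot A.
\end{align}

For small $r>0$, let $U_j$ be the neighborhood of $b_j$ on which $d_j\Phi<\log r+d_jR_j(b_j)$, so that
\begin{align}\label{eq:U}
B_{r-Cr^2}(b_j)\subset U_j\subset B_{r+Cr^2}(b_j).
\end{align}
Set $G_r:=\bD\setminus\bigcup_jU_j$. Let $f_r$ equal $\Phi$ on $G_r$ and the constant $d_j\log r+R_j(b_j)$ on $U_j$. Then $f_r$ is Lipschitz and $\nabla^\perp f_r=\mathbf 1_{G_r}A$. Taking $f=f_r$ in \eqref{eq:parts} and using \eqref{eq:WR}, we find
\begin{align}\label{eq:outer}
\frac12\int_{G_r}|A|^2=N\pi\log\frac1r+W(\mb).
\end{align}

\subsection{Symmetric Configurations}
Let $\cC$ be the set of $k$-fold symmetric configurations. If $k\ge2$, no vortex is at the origin, since its degree would be divisible by $k$. Hence the vortices form rings of $k$, and $\cC$ is a manifold, with the positions of one vortex from each ring as local coordinates.

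For a \emph{vortex polygon} we have $N=k=|n|$, and all degrees have the same value $d$. On $\cC$, the function $H_\omega$ then depends only on the radius $\varrho$, and
\[
\frac{dH_\omega}{d\varrho}=\pi N\varrho\,\big(d\omega-\phi(\varrho)\big),\qquad\phi(\varrho):=\frac{N-1}{\varrho^2}-\frac{2N\varrho^{2N-2}}{1-\varrho^{2N}}.
\]
So the polygon rotates with $\omega=d\phi(\varrho)$.\footnote{The term $N-1$ has the opposite sign in \cite[(2.12)]{V}. The sign here is the one that follows from \eqref{eq:W} and the definition \cite[(2.7)]{V} of the flow.} Since $\phi'<0$ on $(0,1)$, every polygon is nondegenerate. A single vortex at the origin is a limit of polygons with $N=1$.

We shall locate vortices by means of moments. Let $\cZ$ be the set of $k$-fold symmetric measures $\pi\sum_{j=1}^N\kappa_j\delta_{x_j}$ with $x_j\in\overline\bD$, $\kappa_j\in\{0,\pm1\}$ and $\sum_j\kappa_j=n$. It is weak-$*$ compact and contains $\cC$. Regarding $x$ as a complex number, define
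\[
q(\mu):=\Big(\int x^\ell\,d\mu\Big)_{\ell=0}^{2N-1}\in\bC^{2N},\qquad Q(v):=q(Jv\,dx).
\]

\begin{lemma}\label{lem:moments}
The map $q$ is a homeomorphism from $\cZ$ onto its image. The set $q(\cC)$ is open in $q(\cZ)$ and is a smooth submanifold of $\bC^{2N}$.
\end{lemma}
\begin{proof}
The difference of two elements of $\cZ$ has at most $2N$ atoms, so $q$ is injective by the Vandermonde determinant. Compactness gives the first assertion. An element of $\cZ$ close to $\mu_\mb\in\cC$ has an atom of sign $d_j$ near each $b_j$, and has no room for others. Hence $\cC$ is open in $\cZ$ and carries its manifold topology. Finally, moving each $b_j$ with velocity $\xi_j$ changes the $\ell$-th moment at the rate $\pi\ell\sum_jd_j\xi_jb_j^{\ell-1}$. By the Vandermonde determinant again, $q$ is an immersion on $\cC$.
\end{proof}

From now on we identify $\cZ$ with $q(\cZ)$. In particular, $Jv_\e\to\mu\in\cZ$ implies $Q(v_\e)\to\mu$.

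\section{Excess Energy and Force Balance}\label{sec:force}
Let $I(\e,r)$ be the least value of $\int_{B_r}e_\e(v)$ among maps equal to $x/|x|$ on $\partial B_r$. It depends only on $r/\e$, and by \cite[Lemma IX.1]{BBH} there is a constant $\gamma$ such that
\begin{align}\label{eq:gamma}
I(\e,r)=\pi\log\frac r\e+\gamma+o(1)\qquad\text{as }r/\e\to\infty.
\end{align}
We quote two standard facts. In both, $B\subset\bR^2$ is a fixed ball, $\e\to0$ along a sequence, and $v_\e\in H^1(B,\bC)$.
\begin{itemize}
\item[(F1)] \cite[Theorem 3.1]{JS} If $\limsup|\log\e|^{-1}\int_Be_\e(v_\e)\le M<\infty$, then a subsequence of $Jv_\e$ converges in the norm of $C_c^{0,\alpha}(B)^*$, for every $\alpha\in(0,1]$, to a measure $\pi\sum_j\kappa_j\delta_{x_j}$ with $\kappa_j\in\mathbb Z$ and $\pi\sum_j|\kappa_j|\le M$.
\item[(F2)] \cite[Theorem 1.3]{JSp1} If $B=B_r(x_0)$ and $Jv_\e\to\pm\pi\delta_{x_0}$ in $W^{-1,1}(B)$, then $\int_Be_\e(v_\e)\ge\pi\log(r/\e)+\gamma-o(1)$.
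\end{itemize}

Write $\tE:=E_\e-N(\pi|\log\e|+\gamma)$. Throughout this section, $v_\e\in H^1_{g_n}$ is a sequence with $Jv_\e\to\mu_\mb$ for some configuration $\mb$, and its \emph{excess}
\[
\Sigma:=\limsup_{\e\to0}\tE(v_\e)-W(\mb)
\]
is less than $+\infty$. In particular $|v_\e|^2\to1$ in $L^2$. Put
\[
e^A_\e(v):=\frac12|\nabla v-iAv|^2+\frac{(1-|v|^2)^2}{4\e^2}.
\]

\begin{lemma}\label{lem:lower}
For every compact $K\subset\bD\setminus\{b_1,\dots,b_N\}$ we have $\limsup\int_Ke^A_\e(v_\e)\le\Sigma$. In particular, $\Sigma\ge0$.
\end{lemma}
\begin{proof}
Take $r$ so small that $K\subset G_r$. Expanding the square gives
\[
e_\e(v)=e^A_\e(v)+A\cdot j(v)-\tfrac12|A|^2|v|^2.
\]
By \eqref{eq:parts} with $f=f_r$, we have $\int_{G_r}A\cdot j(v_\e)\to\int_{G_r}|A|^2$. Hence, by \eqref{eq:outer},
\[
\int_{G_r}e_\e(v_\e)\ge\int_Ke^A_\e(v_\e)+N\pi\log\frac1r+W(\mb)-o(1).
\]
By \eqref{eq:U} and (F2), the energy in each $U_j$ is at least $\pi\log(r/\e)+\gamma-Cr-o(1)$. Add these estimates, let $\e\to0$, and then let $r\to0$.
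\end{proof}

The next proposition bounds the force on the vortices by the excess. It is important that the bound is linear in $\Sigma$.

\begin{proposition}\label{prop:force}
Suppose in addition that $v_\e$ is a smooth solution of \eqref{eq:pde} with $\omega_\e,h_\e$ in place of $\omega,h$, where $\omega_\e\to\omega$ and $h_\e\to\frac\omega2|x|^2$ in $C^2(\overline\bD)$. Then
\[
|\nabla_\mb H_\omega(\mb)|\le C_0\,\Sigma,
\]
where $C_0$ is uniform for $\mb$ in a compact set of configurations.
\end{proposition}
\begin{proof}
We first show that $j(v_\e)\to A$ in the sense of distributions. The inner product of \eqref{eq:pde} with $iv_\e$ is
\[
\dive j(v_\e)=\tfrac12\dive\big((|v_\e|^2-1)\nabla^\perp h_\e\big).
\]
So $\int\nabla\varphi\cdot j(v_\e)\to0=\int\nabla\varphi\cdot A$ for smooth $\varphi$ vanishing on $\partial\bD$. By \eqref{eq:parts}, $\int\nabla^\perp f\cdot j(v_\e)\to\int\nabla^\perp f\cdot A$ for smooth $f$. Every smooth vector field on $\overline\bD$ has the form $\nabla\varphi+\nabla^\perp f$, and the assertion follows.

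Next, let $T_\e:=\big((\partial_\alpha v_\e,\partial_\beta v_\e)-e_\e(v_\e)\delta_{\alpha\beta}\big)_{\alpha,\beta}$ be the stress tensor. The inner product of \eqref{eq:pde} with $\nabla v_\e$ is
\[
\dive T_\e=\tfrac12n\omega_\e\nabla(|v_\e|^2-1)-Jv_\e\,\nabla h_\e.
\]
Fix $j$ and a unit vector $\xi$. Let $X\in C_c^\infty(\bD,\bR^2)$ equal $\xi$ near $b_j$ and vanish near the other vortices. Testing with $X$ gives
\begin{align}\label{eq:f1}
\int_\bD T_\e:\nabla X\to\pi\omega d_j\,\xi\cdot b_j.
\end{align}

Let $T_A:=A\otimes A-\frac12|A|^2\,\mathrm{Id}$, and substitute $\nabla v_\e=(\nabla v_\e-iAv_\e)+iAv_\e$ in $T_\e$. On $K=\supp\nabla X$, the difference $T_\e-|v_\e|^2T_A$ consists of terms bounded by $Ce^A_\e(v_\e)$ and terms linear in $j(v_\e)-|v_\e|^2A$ with smooth coefficients. The latter tend to zero in distributions. By Lemma~\ref{lem:lower},
\begin{align}\label{eq:f2}
\limsup_{\e\to0}\Big|\int_\bD(T_\e-T_A):\nabla X\Big|\le C\|\nabla X\|_\infty\,\Sigma.
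\end{align}

Finally, $T_A$ is divergence free away from the vortices, because $\Phi$ is harmonic there. On $\partial B_r(b_j)$, with outer normal $\nu$,
\[
-T_A\nu=\partial_\nu\Phi\,\nabla\Phi-\tfrac12|\nabla\Phi|^2\nu=\frac{\nu}{2r^2}+\frac{d_j}{r}\nabla R_j+O(1).
\]
Apply the divergence theorem outside $B_r(b_j)$ and let $r\to0$. By \eqref{eq:WR},
\begin{align}\label{eq:f3}
\int_\bD T_A:\nabla X=2\pi d_j\,\xi\cdot\nabla R_j(b_j)=-\xi\cdot\nabla_{b_j}W(\mb).
\end{align}
Combining \eqref{eq:f1}--\eqref{eq:f3} gives $|\xi\cdot\nabla_{b_j}H_\omega(\mb)|\le C\|\nabla X\|_\infty\Sigma$. The norm $\|\nabla X\|_\infty$ can be bounded in terms of the distances from $b_j$ to the other vortices and to $\partial\bD$.
\end{proof}

\section{Periodic Solutions to Gross--Pitaevskii via a Bump Perturbation}\label{sec:exist}
Fix $\omega\in\bR$ and numbers $\omega_\e\to\omega$. Write $H=H_\omega$, and define on $\cX$
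\[
F_\e(v):=\tE(v)+\frac{\omega_\e}2\int_\bD\Big(n(|v|^2-1)+|x|^2Jv\Big).
\]

\begin{theorem}\label{thm:exist}
Let $\cK\subset\cC$ be a compact connected submanifold without boundary, consisting of critical points of $H|_\cC$, such that $\ker D^2(H|_\cC)(p)=T_p\cK$ for all $p\in\cK$. Let $c$ be the value of $H$ on $\cK$. Then for all small $\e$ there is a smooth solution $v_\e\in\cX$ of \eqref{eq:pde}, with angular speed $\omega_\e$ and $h=\frac{\omega_\e}2|x|^2$, such that $F_\e(v_\e)\to c$. Moreover, every sequence $\e\to0$ has a subsequence along which $Jv_\e$ converges to a point of $\cK$.
\end{theorem}

\noindent\textbf{Sketch of the ideas.} Let $\chi$ be a bump function on $\bC^{2N}$ that equals $1$ near $\cK$. Adding $s\chi(Q(v))$ to $F_\e$ raises the min-max level associated with $\cK$. This forces a critical point, for some small $s$, with $Q(v)\in\supp\chi$. By Proposition~\ref{prop:force}, its limiting vortices satisfy $|\nabla H|\le C_0(c-H)$. The left side is linear in the distance to $\cK$ and the right side is quadratic, so the vortices lie on $\cK$. There the bump is constant and does not affect the equation.

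\begin{proof}[Proof of Theorem~\ref{thm:exist}]
\textbf{Step 1: The finite dimensional linking.} Let $\cN_\delta$ be the open $\delta$-neighborhood of $\cK$ in $\bC^{2N}$. By Lemma~\ref{lem:moments}, for small $\delta_0$ the compact set $\cZ\cap\overline{\cN_{\delta_0}}$ is contained in $\cC$, and the nearest point projection $\Pi:\cN_{\delta_0}\to\cK$ is smooth.

For $p\in\cK$, let $V_p\subset T_p\cC$ be the sum of the negative eigenspaces of the Hessian, for the metric induced by $\bC^{2N}$. The nullity is constant, so these spaces form a vector bundle over $\cK$, of rank $m$ say. For $p\in\cN_{\delta_0}$, let $Y(p)$ be the orthogonal projection of $p-\Pi p$ onto $V_{\Pi p}$.

If $p\in\cC\cap\cN_{\delta_0}$ and $\delta=\dist(p,\cK)$, then $p-\Pi p$ is orthogonal to the kernel of the Hessian at $\Pi p$ and lies within $O(\delta^2)$ of $T_{\Pi p}\cC$. After reducing $\delta_0$, Taylor's formula therefore gives
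\begin{align}\label{eq:taylor}
|H(p)-c|\le C\delta^2,\qquad|\nabla_\mb H(p)|\ge\frac\delta C,\qquad H(p)-c\ge\frac{\delta^2}C\ \text{ if }Y(p)=0.
\end{align}

Choose $a\in\cK$ and a closed $m$-dimensional disc $D\subset\cC\cap\cN_{\delta_0}$ centered at $a$, tangent to $V_a$, and so small that $H<c$ on $D\setminus\{a\}$. By \eqref{eq:taylor}, the only zero of $Y$ on $D$ is $a$, and the differential of $Y|_D$ there is the identity of $V_a$. This has the following consequence.
\begin{itemize}
\item[(L)] If $\varphi_\tau:D\to\cN_{\delta_0}$, $0\le\tau\le1$, is a homotopy starting at the inclusion, and $Y\circ\varphi_\tau$ never vanishes on $\partial D$, then $Y\circ\varphi_1$ has a zero.
\end{itemize}
Indeed, $D\times[0,1]$ is contractible, so we can choose a basis of $V_{\Pi\varphi_\tau(p)}$ continuously in $(p,\tau)$. Then $Y\circ\varphi_\tau$ becomes a homotopy of maps $D\to\bR^m$ of Brouwer degree $\pm1$. (If $m=0$, then $D=\{a\}$ and $Y\equiv0$, and (L) is trivial.)

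Let $C_0$ be the constant of Proposition~\ref{prop:force} for the set $\cZ\cap\overline{\cN_{\delta_0}}$. Using \eqref{eq:taylor}, fix $\delta_1<\delta_0$ so small that $\partial D$ is disjoint from $\overline{\cN_{\delta_1}}$ and
\begin{align}\label{eq:gap}
p\in\cC\cap\cN_{\delta_1},\quad|\nabla_\mb H(p)|\le C_0\big(c-H(p)\big)\quad\Longrightarrow\quad p\in\cK.
\end{align}

\textbf{Step 2: The perturbed functionals.} Choose $\chi\in C_c^\infty(\cN_{\delta_1})$ with $0\le\chi\le1$ and $\chi=1$ near $\cK$. For $0\le s\le1$, define the smooth functional
\[
\Psi_s(v):=F_\e(v)+s\chi(Q(v)),\qquad v\in\cX.
\]
By \eqref{eq:parts}, the first variation of $\int hJv$ is $i\nabla^\perp h\cdot\nabla v$. Hence the Euler--Lagrange equation of $\Psi_s$ is \eqref{eq:pde}, with angular speed $\omega_\e$ and
\begin{align}\label{eq:h}
h=\frac{\omega_\e}2|x|^2+s\sum_{k\mid\ell}(\lambda_\ell,x^\ell),\qquad(\lambda_\ell)_{\ell=0}^{2N-1}=\nabla\chi(Q(v)).
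\end{align}
The moments with $k\nmid\ell$ are omitted because they vanish on $\cX$. This $h$ is $k$-fold symmetric, so the gradient of $\Psi_s$ in $\cX$ represents the full Euler--Lagrange expression. Thus critical points in $\cX$ solve \eqref{eq:pde}, and they are smooth on $\overline\bD$ by elliptic regularity.

\begin{claim}\label{claim}
Let $0<\eta<1$. For all sufficiently small $\e$, there are $s\in[0,\eta]$ and a critical point $v$ of $\Psi_s$ with $\Psi_s(v)\le c+\eta$ and $Q(v)\in\supp\chi$.
\end{claim}

\textbf{Step 3: Proof of the Claim.} Suppose that it fails along a sequence $\e\to0$. For each such $\e$, the Palais--Smale property in Lemma~\ref{lem:compact} gives $\sigma>0$ such that $\|\nabla\Psi_s(v)\|\ge\sigma$ whenever $s\in[0,\eta]$, $\Psi_s(v)\le c+\eta$ and $Q(v)\in\supp\chi$.

Lemma~\ref{lem:test} provides continuous maps $w_\e:D\to\cX$ with $Q(w_\e(p))\to p$ and $F_\e(w_\e(p))\to H(p)\le c$, uniformly on $D$. For $p\in D$, solve the ordinary differential equation in $\cX$
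\[
\frac{dv}{ds}=-\chi(Q(v))\,\frac{\nabla\Psi_s(v)}{\max\{\sigma^2,\|\nabla\Psi_s(v)\|^2\}},\qquad v(0)=w_\e(p).
\]
The right side is bounded and locally Lipschitz, so the solution $v(s,p)$ is defined and continuous on $[0,\eta]\times D$. Along it,
\[
\frac d{ds}\Psi_s(v)=\chi(Q(v))\Big(1-\frac{\|\nabla\Psi_s(v)\|^2}{\max\{\sigma^2,\|\nabla\Psi_s(v)\|^2\}}\Big),
\]
which vanishes as long as $\Psi_s(v)\le c+\eta$. For small $\e$ the initial value is below $c+\eta$. So $\Psi_s(v(s,p))$ is constant in $s$, and
\begin{align}\label{eq:level}
\Psi_\eta(v(\eta,p))=F_\e(w_\e(p))\le c+o(1)\qquad\text{uniformly on }D.
\end{align}

Maps with $\chi(Q(v))=0$ are rest points. Hence each trajectory is either constant or stays where $\chi\circ Q>0$, and for small $\e$ the trajectories with $p\in\partial D$ are constant. Join $p$ to $Q(w_\e(p))$ by a segment and then follow $Q(v(s,p))$. This homotopy stays in a fixed compact subset of $\cN_{\delta_0}$ and moves $\partial D$ by $o(1)$. By (L), there is $p_\e\in D$ such that $z_\e:=v(\eta,p_\e)$ satisfies $Y(Q(z_\e))=0$.

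By \eqref{eq:level} and Lemma~\ref{lem:compact}, along a subsequence $Jz_\e\to p$, where $p\in\cZ\cap\cN_{\delta_0}\subset\cC$ and $Y(p)=0$. Lemmas~\ref{lem:compact} and~\ref{lem:lower} give $H(p)\le\limsup F_\e(z_\e)$. So \eqref{eq:level} implies
\[
H(p)+\eta\chi(p)\le c.
\]
By the last inequality in \eqref{eq:taylor}, this forces $p\in\cK$. But then $H(p)=c$ and $\chi(p)=1$, a contradiction. The Claim is proved.

\textbf{Step 4: Removing the perturbation.} Apply the Claim with $\eta=\eta_\e$ tending to zero slowly enough. For all small $\e$ we obtain critical points $v_\e$ of $\Psi_{s_\e}$ with
\[
s_\e\to0,\qquad\limsup F_\e(v_\e)\le c,\qquad Q(v_\e)\in\supp\chi.
\]
By Lemma~\ref{lem:compact}, every sequence $\e\to0$ has a subsequence along which $Jv_\e\to p\in\cC\cap\cN_{\delta_1}$, and the excess along it is
\[
\Sigma=\limsup F_\e(v_\e)-H(p)\le c-H(p).
\]
The functions \eqref{eq:h} tend to $\frac\omega2|x|^2$ in $C^2$. Proposition~\ref{prop:force} and \eqref{eq:gap} therefore give $p\in\cK$, and then $\Sigma=0$ by Lemma~\ref{lem:lower}.

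Since the sequence was arbitrary, $F_\e(v_\e)\to c$ and $\dist(Q(v_\e),\cK)\to0$. In particular $\nabla\chi(Q(v_\e))=0$ for small $\e$, so the sum in \eqref{eq:h} vanishes and $v_\e$ solves the unperturbed equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\ma$ is nondegenerate. Apply Theorem~\ref{thm:exist} to the circle $\cK=\{e^{i\theta}\ma\}$, with $\omega_\e=\omega$ if $\omega\neq0$ and $\omega_\e=\e$ if $\omega=0$. The equation for $v_\e$ is invariant under $v\mapsto e^{-in\theta}v(e^{i\theta}\,\cdot)$, so after a rotation we may assume that $Jv_\e\to\mu_\ma$. Since $\ma\ne0$, the function $Jv_\e$ is not radial for small $\e$.

If instead $(\ma,\omega)$ is the limit of nondegenerate equilibria $(\ma^l,\omega^l)$, use the solutions just found for $\ma^l$ with $l=l(\e)\to\infty$ slowly enough. In either case we have solutions $v_\e$ with angular speeds $0\neq\omega_\e\to\omega$, whose Jacobians are not radial and converge to $\mu_\ma$ in $W^{-1,1}(\bD)$.

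Define $u_\e$ by \eqref{eq:ansatz} with speed $\omega_\e$. It is a smooth solution of \eqref{eq:GP}--\eqref{eq:bc} of period $2\pi/|\omega_\e|$, and
\[
Ju_\e(x,t)=Jv_\e(e^{i\omega_\e t}x).
\]
This identity shows that $u_\e$ is not constant in time and that \eqref{eq:main} holds. When $\omega_\e=\omega$, the convergence is uniform in $t$, because rotations preserve the norm.
\end{proof}

\appendix
\section{Two Technical Lemmas}\label{app}

\begin{lemma}\label{lem:compact}
\textup{(i)} If $\e\to0$ and $v_\e\in\cX$ with $F_\e(v_\e)\le C$, then along a subsequence $Jv_\e\to\mu\in\cZ$ and $F_\e(v_\e)-\tE(v_\e)\to\frac\omega2\int|x|^2\,d\mu$.

\textup{(ii)} For fixed $\e$, if $s_l\in[0,1]$, $\Psi_{s_l}(v_l)$ is bounded above and $\nabla\Psi_{s_l}(v_l)\to0$, then a subsequence of $v_l$ converges in $\cX$.
\end{lemma}
\begin{proof}
We have $\||v|^2-1\|_2\le2\e E_\e(v)^{1/2}$. By \eqref{eq:parts}, we also have $|\int|x|^2Jv|\le C+C\|v\|_2\|\nabla v\|_2$. Hence
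\begin{align}\label{eq:coercive}
|F_\e(v)-\tE(v)|\le C\big(1+E_\e(v)\big)^{3/4}.
\end{align}

In (i), this gives $E_\e(v_\e)\le(N\pi+o(1))|\log\e|$, and so $|v_\e|^2\to1$ in $L^2$. Extend $v_\e$ by $e^{in\theta}$ to $B_2(0)$, which adds a bounded energy and no Jacobian, and apply (F1). The limit is supported in $\overline\bD$, is $k$-fold symmetric, and has integral $\pi n$ by \eqref{eq:parts}. So it belongs to $\cZ$, and (i) follows.

In (ii), the sequence is bounded in $H^1$ by \eqref{eq:coercive}. By \eqref{eq:pde} and \eqref{eq:h}, $\Delta v_l$ is the sum of a bounded sequence in $L^2$ and a null sequence in $H^{-1}$. The embedding of $L^2$ in $H^{-1}$ is compact, so a subsequence of $v_l$ converges in $H^1$.
\end{proof}

The following is the usual construction of test maps; compare \cite[Chapter VIII]{BBH}.

\begin{lemma}\label{lem:test}
Let $D\subset\cC$ be a closed disc. For small $\e$ there is a continuous map $w_\e:D\to\cX$ such that $Q(w_\e(\mb))\to\mb$ and $F_\e(w_\e(\mb))\to H(\mb)$ uniformly on $D$.
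\end{lemma}
\begin{proof}
Put $r=\sqrt\e$, and let $\zeta$ be a minimizer for $I(\e,r)$. By truncation we may assume that $|\zeta|\le1$. By \eqref{eq:gamma}, $\int_{B_r}|\nabla\zeta|\le Cr|\log\e|^{1/2}\to0$.

For $\mb\in D$ the map $u_\mb$ is $k$-fold symmetric. Since $D$ is contractible, we can select one vortex $b_j$ from each ring, continuously in $\mb$. Near $b_j$ write
\[
u_\mb=\beta_j\Big(\frac{x-b_j}{|x-b_j|}\Big)^{d_j},
\]
where $|\beta_j|=1$ and $\beta_j$ is smooth in $x$ and $\mb$. In $B_r(b_j)$, replace the last factor by $\zeta(x-b_j)$ if $d_j=1$, and by its conjugate if $d_j=-1$. Modify $u_\mb$ around the other vortices of the ring by symmetry, and call the result $w_\e(\mb)$. It depends continuously on $\mb$, because translation is continuous in $H^1$.

Each of the $N$ balls carries energy $I(\e,r)+o(1)$. By \eqref{eq:U} and \eqref{eq:outer}, the energy outside them is $N\pi\log(1/r)+W(\mb)+O(r)$. So $\tE(w_\e(\mb))\to W(\mb)$ by \eqref{eq:gamma}. Also $|w_\e(\mb)|^2\to1$ and $j(w_\e(\mb))\to A$ in $L^1$. Hence \eqref{eq:parts} gives $\int fJw_\e(\mb)\to\int f\,d\mu_\mb$ for smooth $f$. All these limits are uniform on $D$, and the lemma follows.
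\end{proof}

\begin{thebibliography}{99}
\bibitem{BBH} F. Bethuel, H. Brezis and F. H\'elein, \emph{Ginzburg--Landau Vortices}, Birkh\"auser, 1994.
\bibitem{CJ} J. E. Colliander and R. L. Jerrard, Vortex dynamics for the Ginzburg--Landau--Schr\"odinger equation, \emph{Int. Math. Res. Not.} (1998), 333--358.
\bibitem{dPKM} M. del Pino, M. Kowalczyk and M. Musso, Variational reduction for Ginzburg--Landau vortices, \emph{J. Funct. Anal.} 239 (2006), 497--541.
\bibitem{DP} G. De Philippis and A. Pigati, Non-degenerate minimal submanifolds as energy concentration sets: a variational approach, arXiv:2205.12389.
\bibitem{GS} M. Gelantalis and P. Sternberg, Rotating $2N$-vortex solutions to the Gross--Pitaevskii equation on $S^2$, \emph{J. Math. Phys.} 53 (2012), 083701.
\bibitem{GP} N. Ghoussoub and D. Preiss, A general mountain pass principle for locating and classifying critical points, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 6 (1989), 321--330.
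\bibitem{Irie} K. Irie, Dense existence of periodic Reeb orbits and ECH spectral invariants, \emph{J. Mod. Dyn.} 9 (2015), 357--363.
\bibitem{IMN} K. Irie, F. C. Marques and A. Neves, Density of minimal hypersurfaces for generic metrics, \emph{Ann. of Math.} 187 (2018), 963--972.
\bibitem{JS} R. L. Jerrard and H. M. Soner, The Jacobian and the Ginzburg--Landau energy, \emph{Calc. Var. Partial Differential Equations} 14 (2002), 151--191.
\bibitem{JSp1} R. L. Jerrard and D. Spirn, Refined Jacobian estimates for Ginzburg--Landau functionals, \emph{Indiana Univ. Math. J.} 56 (2007), 135--186.
\bibitem{JSp2} R. L. Jerrard and D. Spirn, Refined Jacobian estimates and Gross--Pitaevsky vortex dynamics, \emph{Arch. Ration. Mech. Anal.} 190 (2008), 425--475.
\bibitem{JSt} R. L. Jerrard and P. Sternberg, Critical points via $\Gamma$-convergence: general theory and applications, \emph{J. Eur. Math. Soc.} 11 (2009), 705--753.
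\bibitem{LL} F.-H. Lin and T.-C. Lin, Minimax solutions of the Ginzburg--Landau equations, \emph{Selecta Math. (N.S.)} 3 (1997), 99--113.
\bibitem{LX} F.-H. Lin and J. X. Xin, On the incompressible fluid limit and the vortex motion law of the nonlinear Schr\"odinger equation, \emph{Comm. Math. Phys.} 200 (1999), 249--274.
\bibitem{PR} F. Pacard and T. Rivi\`ere, \emph{Linear and Nonlinear Aspects of Vortices}, Birkh\"auser, 2000.
\bibitem{V} R. Venkatraman, Periodic orbits of Gross Pitaevskii in the disc with vortices following point vortex flow, arXiv:1602.09040.
\end{thebibliography}
\end{document}
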